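\documentclass[11pt,a4paper,reqno]{article}
\usepackage[a4paper,top=25mm,bottom=25mm,left=26mm,right=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,dx}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Hm}{\dot H^{-1}}
\newcommand{\bu}{\bar u_1}
\newcommand{\br}{\bar\rho}
\newcommand{\bt}{\bar\theta}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\tU}{\widetilde U}
\newcommand{\tX}{\widetilde X}
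\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}

\begin{document}

\begin{center}
{\Large\bfseries A Short Proof of the Stability of Planar\\[4pt]
Navier--Stokes--Fourier Shocks in $\R^3$}\\[12pt]
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Huang and Xu recently proved that weak planar viscous shocks of the Navier--Stokes--Fourier system are stable under small perturbations in $H^3(\R^3)\cap\Hm(\R^3)$, with decay rate $(1+t)^{-1/4}$ for the perturbation and $(1+t)^{-1/2}$ for its time derivative. We give a short proof of the full theorem, with constants independent of the shock strength. The proof is a three-dimensional version of the anti-derivative method. We represent the perturbation by four potentials which solve a local linear system. This system contains a free function, and we choose it to damp the modes that the shock compression amplifies. No elliptic multiplier, curl identity or effective momentum is needed. The resulting estimate applies to the difference of any two small solutions, so it gives both global existence and the decay rates.
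\end{abstract}

\section{Introduction}\label{sec:intro}

A viscous, heat-conducting ideal gas with density $\rho>0$, velocity $u\in\R^3$ and temperature $\theta>0$ obeys the Navier--Stokes--Fourier system
\begin{equation}\label{eq:nsf}
\left\{
\begin{aligned}
&\rho_t+\diver(\rho u)=0,\\
&(\rho u)_t+\diver(\rho u\otimes u)+\nabla p=\diver S(u),\\
&E_t+\diver((E+p)u)=\diver\{S(u)u+\kappa\nabla\theta\},
\end{aligned}
\right.\qquad y\in\R^3,\ t>0,
\end{equation}
where
\[
p=\rho\theta,\qquad E=\rho\bigl(c_v\theta+\tfrac12|u|^2\bigr),\qquad
S(u)=\mu(\nabla u+\nabla u^T)+\lambda(\diver u)I.
\]
The constants satisfy $\mu,\kappa,c_v>0$ and $2\mu+3\lambda\ge0$. We put $\gamma=1+c_v^{-1}$ and $\nu=2\mu+\lambda$. The purpose of this paper is to give a simpler proof of the theorem of Huang--Xu~\cite{hx} on the stability of weak planar shocks of \eqref{eq:nsf}.

In one dimension, Matsumura--Nishihara~\cite{mn}, Goodman~\cite{goodman} and Kawashima--Matsumura~\cite{km} proved the stability of viscous shocks by estimating the anti-derivative of a perturbation with zero mass. Perturbations with nonzero mass were treated with diffusion waves by Liu~\cite{liu} and Szepessy--Xin~\cite{sx}, and with weighted relative entropy by Kang--Vasseur--Wang~\cite{kvw}.

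In several dimensions, Goodman~\cite{goodman89} handled scalar equations by coupling the integrated equation to an equation for the front. For systems, Zumbrun~\cite{zumbrun} derived nonlinear stability from a spectral condition, and Freist\"uhler--Szmolyan~\cite{fs} proved spectral stability of weak shocks with Laplacian viscosity. A substitute for integrated coordinates, designed for Evans function computations, appears in~\cite{bhlz}. Wang--Wang~\cite{ww} proved the stability of weak isentropic shocks on $\R\times\mathbb T^2$ by energy methods.

Huang--Xu~\cite{hx} treated the full system in $\R^3$ with no spectral hypothesis. Their $\Hm$ energy is defined by inverting a variable-coefficient elliptic system with a modified curl term, and it is evaluated on an effective momentum. The same construction underlies the two later shock results known to us. Yujie Wang~\cite{wang} obtained stability for $H^2\cap\Hm$ data. Li--Li--Li--Yang~\cite{llly} combined it with resolvent estimates to remove the $\Hm$ assumption for barotropic flow. In both results the smallness threshold may depend on the shock.

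We use the setting of~\cite{hx}. Fix a compact set $K\subset(0,\infty)\times\R^3\times(0,\infty)$ and write $U=(\rho,\rho u,E)$. Let $(\rho_\pm,u_{1,\pm}e_1,\theta_\pm)\in K$ be the end states of a Lax $3$-shock with speed $s$. That is, the Rankine--Hugoniot relations hold and
\[
\lambda_+(U_+)<s<\lambda_+(U_-),\qquad \lambda_+=u_1+\sqrt{\gamma\theta}.
\]
The strength of the shock is $\delta=\rho_--\rho_+>0$, and the Galilean frame is chosen so that $u_{1,-}+u_{1,+}=0$. We work in the coordinates $x=y-ste_1$, and all time derivatives are taken at fixed $x$. The viscous profile is then a stationary solution $\bar U(x_1)$, with velocity $\bu e_1$, $\bu'<0$ and $\bu(0)=0$. The perturbation is measured by
\[
f=U-\bar U,\qquad Z=(\phi,\psi,\zeta)=\bigl(\log(\rho/\br),\ u-\bu e_1,\ \theta-\bt\bigr).
\]

\begin{theorem}[Huang--Xu {\cite[Theorem 1.1]{hx}}]\label{thm:main}
There are $\delta_0,\varepsilon_0,C>0$, determined by $\mu,\lambda,\kappa,c_v$ and $K$, with the following property. Suppose that
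\[
0<\delta\le\delta_0,\qquad \norm{f_0}_{H^3}+\norm{f_0}_{\Hm}\le\varepsilon\le\varepsilon_0 .
\]
Then \eqref{eq:nsf} has a unique global strong solution with initial value $\bar U+f_0$. Its density and temperature have uniform positive upper and lower bounds, $Z,f\in C([0,\infty);H^3)$, $f\in C([0,\infty);\Hm)$, and
\begin{equation}\label{eq:global}
\sup_{t\ge0}\bigl\{\norm{f}_{\Hm}^2+\norm{Z}_{H^3}^2\bigr\}
+\int_0^\infty\bigl\{\norm{Z}_{H^3}^2+\norm{\nabla(\psi,\zeta)}_{H^3}^2\bigr\}\,dt\le C\varepsilon^2 .
\end{equation}
Moreover, for every $t\ge0$,
\begin{align}
\norm{f(t)}_{H^3}+\norm{Z(t)}_{H^3}&\le C\varepsilon(1+t)^{-1/4},\label{eq:rate}\\
\norm{f_t(t)}_{\Hm}+\norm{Z_t(t)}_{H^1}&\le C\varepsilon(1+t)^{-1/2}.\label{eq:trate}
\end{align}
\end{theorem}

\begin{remark}
Apart from standard Sobolev calculus, the proof quotes two classical facts: the existence of a monotone shock profile, and local existence in $H^3$. It uses no result of~\cite{hx}. It also shows that the solution depends on its data in a Lipschitz way in $H^1\cap\Hm$, uniformly in $t$ and $\delta$ (Proposition~\ref{prop:closed}).
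\end{remark}

To describe the proof, consider the linear equation $v_t+Lv=0$, where
\[
Lv=\sum_{j=1}^3\partial_j(A_jv)-Bv=\sum_{j=1}^3\partial_jL_jv.
\]
Here $A_j(x_1)$ are the flux Jacobians along the profile in the moving frame, $B$ is the viscous operator with frozen coefficients, and $L_jv$ is the total flux. We need to bound $v$ in $L^2_{t,x}$ by the $\Hm$ norm of its data, up to higher-order terms.

\medskip\noindent\textbf{Difficulties:}
\begin{itemize}\setlength{\itemsep}{2pt}
\item \textbf{Transverse anti-derivatives have the wrong sign.}
One can write $v=\sum_j\partial_jW_j$ with $(\partial_t+L)W_j=A_j'W_1$. Let $r$ be the acoustic eigenvector of the shock. As in one dimension, compression damps the $r$-component of $W_1$, and a monotone weight damps all components complementary to $r$. However, compression amplifies the $r$-components of $W_2$ and $W_3$.
\item \textbf{The viscosity is degenerate.}
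The density has no diffusion, so error terms must not cost a derivative in the continuity equation.
\end{itemize}

\noindent\textbf{Strategies:}
\begin{itemize}\setlength{\itemsep}{2pt}
\item \textbf{A fourth potential.}
The operator $L$ is itself a divergence, and it commutes with the equation. Consequently $v=LW_0+\sum_j\partial_jW_j$ solves $v_t+Lv=0$ whenever
\[
(\partial_t+L)W_0=-\chi,\qquad (\partial_t+L)W_j=A_j'W_1+L_j\chi,
\]
and here the function $\chi$ is \emph{arbitrary}.
\item \textbf{Damping by the choice of $\chi$.}
We take $\chi=k|\bu'|(W_0-\sum_jA_jW_j)$ with $k$ large. In the symmetrized energy this adds the dissipation $k|\bu'|\,|W_0-\sum_jA_jW_j|^2$. Since $r$, $A_2r$ and $A_3r$ are linearly independent, this square controls the $r$-components of $W_0$, $W_2$ and $W_3$.
\item \textbf{One linear lemma and one nonlinear estimate.}
A single $H^1$ inequality supplies the density dissipation, both for the potentials and for the derivatives of the solution. We estimate the difference of two solutions. The pair $(U,\bar U)$ then gives global existence, and the pair $(U(\cdot+\tau),U)$ gives decay.
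\end{itemize}

The fourth potential and the choice of $\chi$ are, to our knowledge, new. Several other ideas are borrowed. From~\cite{hx} we take the $\Hm$ framework, the scheme in which a large semidefinite form is completed by compression on its kernel, and the derivation of decay from the time derivative. Monotone weights go back to Goodman~\cite{goodman}. Lemma~\ref{lem:linear} is the usual estimate of Matsumura--Nishida~\cite{matsunishi} and Kawashima~\cite{kawashima}, and Proposition~\ref{prop:damping} is a damping estimate of the kind used by Zumbrun~\cite{zumbrun}. The independence of $r,A_2r,A_3r$ is a form of the convexity condition in M\'etivier~\cite{metivier} and in~\cite{fs}.

\medskip\noindent\textbf{Notations:}
\begin{itemize}\setlength{\itemsep}{2pt}
\item $\norm\cdot$ and $\ip\cdot\cdot$ are the norm and inner product of $L^2(\R^3)$, and $\norm v_{\Hm}=\norm{(-\Delta)^{-1/2}v}$. The indices $i,j$ run over $1,2,3$, and the index $a$ runs over $0,1,2,3$. A prime means $d/dx_1$.
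\item We split $V\in\R^5$ as $(V^\I,V^\II)\in\R\times\R^4$. For $m\ge1$ we set
\begin{gather*}
D_m(V)=\norm V_{H^m}^2+\norm{V^\II}_{H^{m+1}}^2,\qquad
\dot D(V)=\norm{\nabla V}^2+\norm{\nabla^2V^\II}^2,\\
[G]_m=\norm{G^\I}_{H^m}+\norm{G^\II}_{H^{m-1}},\\
\cX^m=\{V\in C([0,T];H^m):V^\II\in L^2(0,T;H^{m+1})\}.
\end{gather*}
For a tuple $W=(W_0,\dots,W_3)$ these quantities are summed over the entries.
\item The constants $c,C>0$, the $O(\cdot)$ terms and all smallness thresholds depend only on $\mu,\lambda,\kappa,c_v$ and $K$, unless a subscript indicates otherwise.
\end{itemize}

Section~\ref{sec:prelim} contains the profile bounds, the algebraic inequality and the linear tools. In Section~\ref{sec:energy} we estimate the difference of two solutions in $\Hm$ and in $H^m$. Section~\ref{sec:global} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $\rho_*=\frac12(\rho_-+\rho_+)$ and $\theta_*=\frac12(\theta_-+\theta_+)$. The change of units
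\[
(\rho,u,\theta,t,y)\mapsto\bigl(\rho/\rho_*,\ u/\sqrt{\theta_*},\ \theta/\theta_*,\ \rho_*\theta_*t,\ \rho_*\sqrt{\theta_*}\,y\bigr)
\]
preserves \eqref{eq:nsf}, including its constants. It changes the quantities in Theorem~\ref{thm:main} by factors controlled by $K$, so we may assume $\rho_*=\theta_*=1$. From now on we write
\[
X=(\log\rho,\ u,\ \theta-1),\qquad U=(\rho-1,\ \rho u,\ E/c_v-\rho).
\]
The redefinition of $U$ only multiplies $f$ by a fixed invertible matrix. Now $Z=X-\bar X$, and $X\mapsto U=X+O(|X|^2)$ is a diffeomorphism near $0$.

In the moving frame, \eqref{eq:nsf} takes the conservative form
\begin{equation}\label{eq:cons}
U_t-s\partial_1U+\sum_j\partial_jF_j(U)=\sum_{i,j}\partial_j\bigl(B_{ji}(U)\partial_iU\bigr),
\end{equation}
with $F_j$ and $B_{ji}$ smooth near $0$. Since the first equation is the continuity equation,
\begin{equation}\label{eq:row}
F_j^\I\text{ is linear in }U,\qquad\text{and the first row of }B_{ji}(U)\text{ vanishes}.
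\end{equation}
Put $B=\sum B_{ji}(0)\partial_j\partial_i$ and $L_*=\sum_jdF_j(0)\partial_j-s\partial_1-B$. For any $V$, with components again denoted by $(\phi,\psi,\zeta)$,
\begin{equation}\label{eq:frozen}
dF_j(0)V=\bigl(\psi_j,\ (\phi+\zeta)e_j,\ \psi_j/c_v\bigr),\qquad
BV=\bigl(0,\ \diver S(\psi),\ \kappa\Delta\zeta/c_v\bigr).
\end{equation}
The primitive form of the system has the same linear part:
\begin{equation}\label{eq:prim}
X_t+u\cdot\nabla X+L_*X=\cN(X):=
\begin{pmatrix}
0\\
(1-\theta)\nabla\log\rho+(\rho^{-1}-1)\diver S(u)\\
c_v^{-1}\{(1-\theta)\diver u+\kappa(\rho^{-1}-1)\Delta\theta+\rho^{-1}S(u):\nabla u\}
\end{pmatrix}.
\end{equation}
In the variables $X$ the Euler equations are symmetrized by $\diag(\theta,1,1,1,c_v/\theta)$. Hence the positive definite matrix
\[
\Gamma(U)=(\partial X/\partial U)^T\diag(\theta,1,1,1,c_v/\theta)\,(\partial X/\partial U)
\]
makes each $\Gamma(U)\,dF_j(U)$ symmetric. With $\Gamma_*=\Gamma(0)=\diag(1,1,1,1,c_v)$,
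\begin{equation}\label{eq:visc}
-\ip{BV}{\Gamma_*V}=\mu\norm{\nabla\psi}^2+(\mu+\lambda)\norm{\diver\psi}^2+\kappa\norm{\nabla\zeta}^2\ge c\norm{\nabla V^\II}^2.
\end{equation}

By \eqref{eq:frozen}, the eigenvalues of $dF_1(0)$ are $-\sqrt\gamma,0,0,0,\sqrt\gamma$. The largest has the eigenvector
\[
r=\bigl(1/\sqrt\gamma,\ e_1,\ q_*\bigr),\qquad q_*=(\gamma-1)/\sqrt\gamma,\qquad \Gamma_*r\cdot r=2.
\]
We shall use two properties of $r$:
\begin{gather}
dF_j(0)r=(0,\sqrt\gamma\,e_j,0)\qquad(j=2,3),\label{eq:indep}\\
\Gamma_*\,d^2F_1(0)(r,r)\cdot r=2\,d\lambda_+(0)r=\gamma+1.\label{eq:gnl}
\end{gather}
The first is read off from \eqref{eq:frozen}. The second is the formula for the derivative of the simple eigenvalue $\lambda_+$, whose left eigenvector at $0$ is $\Gamma_*r$.

By Gilbarg's theorem~\cite{gilbarg}, the end states are joined by a smooth profile, unique up to translation, with $\bu'<0$ and $\bt'\le0$. We write
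\[
g(x_1)=-\bu'(x_1)>0 .
\]
The following bounds are standard (cf.~\cite{kvw}), and we include their short proof.

\begin{lemma}\label{lem:profile}
For small $\delta$ and every $n\ge1$,
\[
|\bar U|+|s-\sqrt\gamma|+g\le C\delta,\qquad
\bar U'=-g\,(r+O(\delta)),\qquad
|\partial_1^n\bar U|+|\partial_1^n\bar X|\le C_ng .
\]
\end{lemma}

\begin{proof}
The Rankine--Hugoniot relations give $|U_+-U_-|\le C\delta$. Monotonicity and the Lax inequalities then give $|\bar U|+|s-\sqrt\gamma|\le C\delta$. The mass flux $J=\br(\bu-s)=-\sqrt\gamma+O(\delta)$ is constant, and the other two profile equations integrate to
\begin{align*}
\nu\bu'&=J(\bu-u_{1,-})+\br\bt-p_-,\\
\kappa\bt'&=Jc_v(\bt-\theta_-)+p_-(\bu-u_{1,-})-\tfrac12J(\bu-u_{1,-})^2 .
\end{align*}
Thus $g\le C\delta$ and $\br'/\bu'=1/\sqrt\gamma+O(\delta)$. Let $q=\bt'/\bu'\ge0$. Differentiation gives
\[
\nu\bu''/\bu'=q-q_*+O(\delta)(1+q),\qquad \kappa\bt''/\bu'=1-q/q_*+O(\delta)(1+q),
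\]
and therefore
\[
q'=-(q-q_*)\Bigl(\frac1{\kappa q_*}+\frac q\nu\Bigr)+O(\delta)(1+q)^2 .
\]
For a large constant $C_1$, it follows that $|q-q_*|'\le-c|q-q_*|^2$ wherever $|q-q_*|\ge C_1\delta$. If such a point existed, $|q-q_*|$ would blow up at a finite distance to its left. Hence $q=q_*+O(\delta)$, which proves the formula for $\bar U'$. The last bound follows by differentiating the autonomous system for $(\bu,\bt)$ repeatedly.
\end{proof}

Along the profile we set
\begin{gather*}
A_j=dF_j(\bar U)-s\delta_{j1}I,\qquad \Gamma=\Gamma(\bar U),\qquad |w|_\Gamma^2=\Gamma w\cdot w,\\
L_jw=A_jw-\sum_iB_{ji}(0)\partial_iw,\qquad L=\sum_j\partial_jL_j .
\end{gather*}
The energy identity for the potentials will contain two quadratic forms in $W\in(\R^5)^4$:
\begin{align*}
Q_1(W)&=\Bigl|W_0-\sum_jA_jW_j\Bigr|_\Gamma^2-\frac12\sum_a\Gamma A_1W_a\cdot W_a,\\
Q_2(W)&=\frac1{2g}\sum_a(\Gamma A_1'-\Gamma'A_1)W_a\cdot W_a-\frac1g\sum_j\Gamma A_j'W_1\cdot W_j .
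\end{align*}

\begin{lemma}\label{lem:coercive}
There are constants $k,c>0$ such that, for small $\delta$,
\[
kQ_1(W)+Q_2(W)\ge c|W|^2\qquad\text{for all }x_1\in\R,\ W\in(\R^5)^4 .
\]
\end{lemma}

\begin{proof}
Let $Q_1^*,Q_2^*$ be the forms obtained by the substitutions
\begin{gather*}
\Gamma\to\Gamma_*,\qquad A_j\to A_j^*:=dF_j(0)-\sqrt\gamma\,\delta_{j1}I,\\
\Gamma'/g\to-d\Gamma(0)r,\qquad A_j'/g\to-d^2F_j(0)(r,\cdot).
\end{gather*}
They depend only on $c_v$. By Lemma~\ref{lem:profile}, the substitutions change the coefficients by $O(\delta)$, uniformly in $x_1$. So it suffices to find $k$ for which $kQ_1^*+Q_2^*$ is positive definite.

The symmetric matrix $\Gamma_*A_1^*$ is nonpositive, with kernel $\R r$. Hence $Q_1^*\ge0$. If $Q_1^*(W)=0$, then $W_a=w_ar$ for some scalars $w_a$, and
\[
w_0r-w_2A_2^*r-w_3A_3^*r=0 .
\]
By \eqref{eq:indep}, $w_0=w_2=w_3=0$. For such $W$, the relation $A_1^*r=0$ and \eqref{eq:gnl} give
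\[
Q_2^*(W)=\bigl(-\tfrac12+1\bigr)(\gamma+1)w_1^2 ,
\]
which is positive unless $W=0$. Thus the open sets $\{kQ_1^*+Q_2^*>0\}$ increase with $k$ and cover the unit sphere. By compactness, one of them contains it.
\end{proof}

The constant $k$ is fixed from now on. We turn to the linear estimate.

\begin{lemma}\label{lem:linear}
For a suitable $\sigma\in(0,\frac12]$, the functionals
\[
\cK(V)=\frac12\sum_j\ip{\partial_jV}{\Gamma_*\partial_jV}+\sigma\ip\psi{\nabla\phi},\qquad
P(V)=\cK(V)+\norm V^2\asymp\norm V_{H^1}^2
\]
have the following property. Let $V=(\phi,\psi,\zeta)\in\cX^1$ solve
\[
V_t+b\cdot\nabla V+L_*V=G,
\]
where $\sup_t\norm b_{W^{1,\infty}}$ is small and $[G]_1\in L^2(0,T)$. Then
\begin{align}
\frac d{dt}\cK(V)+c\dot D(V)&\le C\norm{\nabla V^\II}^2+C[G]_1^2,\label{eq:K}\\
\frac d{dt}P(V)+cD_1(V)&\le C\norm V^2+C[G]_1^2.\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
By mollification and Friedrichs' commutator lemma, we may compute as if $V$ were smooth. Apply $\partial_j$, pair with $\Gamma_*\partial_jV$, and use \eqref{eq:visc} and the symmetry of $\Gamma_*dF_i(0)$. After one integration by parts in the term containing $G^\II$,
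\[
\frac12\frac d{dt}\sum_j\ip{\partial_jV}{\Gamma_*\partial_jV}+c\norm{\nabla^2V^\II}^2
\le C\norm{\nabla b}_{L^\infty}\norm{\nabla V}^2+C[G]_1\dot D(V)^{1/2}.
\]
By \eqref{eq:frozen}, $\norm{\psi_t+\nabla\phi}\le C\norm{\nabla V^\II}_{H^1}+\norm G$ and $\norm{\phi_t}\le C\norm{\nabla V}+\norm G$. Hence
\[
\frac d{dt}\ip\psi{\nabla\phi}=\ip{\psi_t}{\nabla\phi}-\ip{\diver\psi}{\phi_t}
\le-\frac12\norm{\nabla\phi}^2+C\norm{\nabla V^\II}_{H^1}^2+C\norm G^2 .
\]
Adding a small multiple $\sigma$ of this inequality to the previous one gives \eqref{eq:K} for small $b$. Then \eqref{eq:P} follows by Young's inequality from
\[
\frac d{dt}\norm V^2\le C\norm V\bigl(\dot D(V)^{1/2}+\norm G\bigr),\qquad
\norm{\nabla V^\II}^2\le C\norm V\dot D(V)^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:solve}
Let $m\ge1$, and let $\cG$ be a linear operator on finite tuples $W$ of $\R^5$-valued functions with $[\cG W]_m\le C\norm W_{H^m}$. If $W(0)\in H^m$ and $[R]_m\in L^2(0,T)$, then the system $W_t+L_*W=\cG W+R$ has exactly one solution in $\cX^m$.
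\end{lemma}

\begin{proof}
For $\cG=0$ the coefficients are constant, and the Fourier transform solves the system for data with bounded frequencies. Applying \eqref{eq:P} with $b=0$ to the derivatives of order at most $m-1$, we get
\[
\norm{W(t)}_{H^m}^2+\int_0^tD_m(W)\le C_{m,T}\Bigl(\norm{W(0)}_{H^m}^2+\int_0^t[R]_m^2\Bigr),\qquad t\le T.
\]
General data follow by density. For general $\cG$, this estimate gives existence by Picard iteration and uniqueness by Gronwall's inequality.
\end{proof}

Finally, we recall two standard facts. The first is local existence for \eqref{eq:nsf}. If $Z(0)\in H^3$ and $\inf\theta(0)>0$, there is a unique solution with $Z\in\cX^3$ for some $T>0$. It continues as long as $\norm Z_{H^3}$ and $\sup\theta^{-1}$ stay bounded. See~\cite{kawashima,serre}; compared with a constant background, the profile only adds smooth bounded coefficients and lower-order terms.

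The second is the Sobolev product rule in $\R^3$. With $\cM^n=H^n+W^{n,\infty}$, it reads
\begin{equation}\label{eq:product}
\norm{\beta w}_{H^l}\le C\norm\beta_{\cM^{n_1}}\norm w_{H^{n_2}}
\qquad\text{if }\ 0\le l\le n_1,n_2\le3\ \text{ and }\ n_1+n_2\ge l+2 .
\end{equation}
In particular, $\cM^2$ is an algebra which acts boundedly on $\cM^1$.

\section{Energy estimates}\label{sec:energy}

In this section $U$ and $\tU$ are two solutions on $[0,T]$, with perturbations $f,Z$ and $\widetilde f,\widetilde Z$. The choice $\tU=\bar U$ is allowed. We assume that $Z,\widetilde Z\in\cX^3$ and that
\begin{equation}\label{eq:eta}
\eta:=\sqrt\delta+\sup_{0\le t\le T}\max\bigl\{\norm Z_{H^3},\norm{\widetilde Z}_{H^3}\bigr\}\le\eta_0 ,
\end{equation}
where $\eta_0$ is a small constant. Put
\[
v=U-\tU,\qquad V=X-\tX .
\]
By Lemma~\ref{lem:profile} and the Sobolev composition estimate,
\begin{equation}\label{eq:comp}
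\norm{\Phi(X,\tX)}_{\cM^3}\le C_\Phi\,\eta\qquad\text{for every smooth $\Phi$ with }\Phi(0,0)=0 .
\end{equation}
Since $v=V+\Phi(X,\tX)V$ for one such $\Phi$, we have
\begin{equation}\label{eq:equiv}
\norm v_{H^l}\asymp\norm V_{H^l},\qquad 0\le l\le3 .
\end{equation}

The main step of the paper is the following estimate.

\begin{proposition}\label{prop:negative}
If $v(0)\in\Hm$, then
\[
\sup_{0\le t\le T}\norm v_{\Hm}^2+\int_0^T\norm v^2\,dt
\le C\bigl(\norm{v(0)}_{\Hm}^2+\norm{v(0)}^2\bigr)+C\eta^2\int_0^T\norm{\nabla v}^2\,dt .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1. The equation for the difference.}
Subtracting the two copies of \eqref{eq:cons}, we obtain
\begin{equation}\label{eq:v}
v_t+Lv=\sum_j\partial_jR_j,
\end{equation}
where, with $M_{ji}=B_{ji}(U)-B_{ji}(0)$,
\[
R_j=\sum_iM_{ji}\partial_iv+\sum_i\bigl(B_{ji}(U)-B_{ji}(\tU)\bigr)\partial_i\tU
-\bigl(F_j(U)-F_j(\tU)-dF_j(\bar U)v\bigr).
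\]
By \eqref{eq:row} and \eqref{eq:product}, $R_j^\I=0$ and $R_j\in C([0,T];H^2)$. The function $h=|f|+|\widetilde f|+|\nabla f|+|\nabla\widetilde f|$ satisfies $\norm h_{L^3}+\norm h_{L^\infty}\le C\eta$, and
\[
|M_{ji}|\le C\eta,\qquad|\nabla M_{ji}|\le C(g+h),\qquad
\Bigl|R_j-\sum_iM_{ji}\partial_iv\Bigr|\le C(g+h)|v| .
\]
Consequently, for every $w\in H^1$,
\begin{equation}\label{eq:R}
\norm{R_j}\le C\eta\norm v_{H^1},\qquad
|\ip{R_j}w|\le C\eta\norm v\bigl(\norm{\nabla w}+\norm{\sqrt g\,w}\bigr).
\end{equation}
For the second bound we moved $\partial_i$ off $v$, and used $\sqrt g\le C\eta$ and $\norm{hw}\le\norm h_{L^3}\norm w_{L^6}\le C\eta\norm{\nabla w}$.

\medskip\noindent\textbf{Step 2. The potentials.}
Define $W=(W_0,W_1,W_2,W_3)$ by the linear system
\begin{equation}\label{eq:W}
\left\{
\begin{aligned}
&(\partial_t+L)W_0=-\chi,&&W_0(0)=0,\\
&(\partial_t+L)W_j=A_j'W_1+L_j\chi+R_j,\qquad&&W_j(0)=\partial_j\Delta^{-1}v(0),
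\end{aligned}
\right.
\end{equation}
in which
\[
\chi=kg\Bigl(W_0-\sum_jA_jW_j\Bigr).
\]
The initial value lies in $H^4$, and $\norm{W(0)}_{H^1}^2=\norm{v(0)}_{\Hm}^2+\norm{v(0)}^2$.

Write \eqref{eq:W} as $W_t+L_*W=\cG W+R$, with $R_0=0$. Since $(L-L_*)w=\sum_j\partial_j\{(dF_j(\bar U)-dF_j(0))w\}$, the differential operator $\cG$ has order one. By Lemma~\ref{lem:profile}, its first-order coefficients are $O(\delta)$. Its zeroth-order coefficients, and the derivatives of all its coefficients, are $O(g)$. By \eqref{eq:row}, $(\cG W)^\I$ contains no derivative of $W$. Therefore
\begin{equation}\label{eq:G}
[\cG W]_3\le C\norm W_{H^3},\qquad[\cG W]_1\le C\bigl(\delta\norm{\nabla W}+\norm{gW}\bigr),
\end{equation}
and the same bounds hold for $L-L_*$. Lemma~\ref{lem:solve} provides a solution $W\in\cX^3$.

We claim that
\begin{equation}\label{eq:rep}
v=LW_0+\sum_j\partial_jW_j .
\end{equation}
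Call the right side $z$. It belongs to $\cX^1$, because $B$ acts only on $W_0^\II$, and $z(0)=v(0)$. The operator $L$ commutes with $\partial_t,\partial_2,\partial_3$, while $L\partial_1w=\partial_1Lw-\sum_j\partial_j(A_j'w)$. Hence
\[
(\partial_t+L)z=-L\chi+\sum_j\partial_j\bigl(A_j'W_1+L_j\chi+R_j\bigr)-\sum_j\partial_j(A_j'W_1)=\sum_j\partial_jR_j .
\]
Thus $(\partial_t+L)(z-v)=0$, and uniqueness in Lemma~\ref{lem:solve} with $m=1$ proves \eqref{eq:rep}.

Set $\cD=\dot D(W)+\norm{\sqrt g\,W}^2$. Since $LW_0=\sum_j\partial_jL_jW_0=A_1'W_0+\sum_jA_j\partial_jW_0-BW_0$, formula \eqref{eq:rep} yields
\begin{equation}\label{eq:recover}
\norm v_{\Hm}\le C\norm W_{H^1},\qquad\norm v^2\le C\cD .
\end{equation}

\medskip\noindent\textbf{Step 3. The weighted $L^2$ estimate.}
Let
\[
\omega=e^{-k\bu},\qquad\cE=\frac12\sum_a\ip{W_a}{\omega\Gamma W_a}\asymp\norm W^2 .
\]
We pair the equation for $W_a$ with $\omega\Gamma W_a$ and sum over $a$. Since $\Gamma A_j$ is symmetric and $\omega'=kg\omega$, the transport terms give
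\[
\sum_j\ip{\partial_j(A_jW_a)}{\omega\Gamma W_a}
=\frac12\int\omega\,(\Gamma A_1'-\Gamma'A_1-kg\Gamma A_1)W_a\cdot W_a\dd .
\]
By the same symmetry, the terms with an undifferentiated $\chi$ form a square:
\[
-\chi\cdot\Gamma W_0+\sum_jA_j\chi\cdot\Gamma W_j=-kg\Bigl|W_0-\sum_jA_jW_j\Bigr|_\Gamma^2 .
\]
Including the terms $A_j'W_1$, we arrive at the identity
\begin{equation}\label{eq:identity}
\begin{split}
\frac{d\cE}{dt}+\int\omega g\,(kQ_1+Q_2)(W)\dd
={}&\sum_a\ip{BW_a}{\omega\Gamma W_a}+\sum_{i,j}\ip{B_{ji}(0)\chi}{\partial_i(\omega\Gamma W_j)}\\
&+\sum_j\ip{R_j}{\omega\Gamma W_j}.
\end{split}
\end{equation}
By Lemma~\ref{lem:coercive}, the integral on the left is at least $c\norm{\sqrt g\,W}^2$. For the right side, note that $|\omega\Gamma-\Gamma_*|\le C\delta$ and $|(\omega\Gamma)'|\le Cg$, so
\[
\norm{\nabla(\omega\Gamma W_a)-\Gamma_*\nabla W_a}+\norm\chi\le C\bigl(\delta\norm{\nabla W}+\norm{gW}\bigr)\le C\eta\cD^{1/2}.
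\]
After one integration by parts, \eqref{eq:visc} shows that the first sum in \eqref{eq:identity} is at most $-c\norm{\nabla W^\II}^2+C\eta\cD$. The second sum is at most $C\eta\cD$. So is the third, by \eqref{eq:R} and \eqref{eq:recover}. Thus
\begin{equation}\label{eq:E}
\frac{d\cE}{dt}+c\bigl(\norm{\nabla W^\II}^2+\norm{\sqrt g\,W}^2\bigr)\le C\eta\cD .
\end{equation}

\medskip\noindent\textbf{Step 4. The remaining dissipation.}
Since $R^\I=0$, the bounds \eqref{eq:R}, \eqref{eq:G} and \eqref{eq:recover} give $[\cG W+R]_1\le C\eta(\cD^{1/2}+\norm{\nabla v})$. We apply \eqref{eq:K} with $b=0$ to each $W_a$ and find
\[
\frac d{dt}\sum_a\cK(W_a)+c\dot D(W)\le C\norm{\nabla W^\II}^2+C\eta^2\bigl(\cD+\norm{\nabla v}^2\bigr).
\]
Add $\Lambda$ times \eqref{eq:E}. We fix $\Lambda$ so large that the term $C\norm{\nabla W^\II}^2$ is absorbed and $\Lambda\cE+\sum_a\cK(W_a)\asymp\norm W_{H^1}^2$. For small $\eta_0$ we obtain
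\[
\frac d{dt}\Bigl(\Lambda\cE+\sum_a\cK(W_a)\Bigr)+c\cD\le C\eta^2\norm{\nabla v}^2 .
\]
Integration in time and \eqref{eq:recover} complete the proof.
\end{proof}

The higher norms are controlled by the $L^2$ norm. The constant on the right of the next estimate does not have to be small, so the shock structure plays no role in it.

\begin{proposition}\label{prop:damping}
Let $m=1$, or let $m=3$ and $\tU=\bar U$. Then $P_m(V)=\sum_{|\alpha|\le m-1}P(\partial^\alpha V)\asymp\norm V_{H^m}^2$ satisfies
\begin{equation}\label{eq:damping}
\frac d{dt}P_m(V)+cD_m(V)\le C\norm V^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:prim},
\begin{equation}\label{eq:V}
V_t+u\cdot\nabla V+L_*V=G:=\cN(X)-\cN(\tX)-(u-\widetilde u)\cdot\nabla\tX .
\end{equation}
The nonlinearity has $\cN^\I=0$ and
\[
\cN^\II(X)=\Phi_1(X)\nabla X+\Phi_2(X)\nabla^2X^\II+\Phi_3(X)(\nabla X,\nabla X),
\]
with smooth $\Phi_1,\Phi_2,\Phi_3$ and $\Phi_1(0)=\Phi_2(0)=0$. By the mean value theorem,
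\[
G^\I=-(u-\widetilde u)\cdot\nabla\tX^\I,\qquad G^\II=\beta_2\nabla^2V^\II+\beta_1\nabla V+\beta_0V .
\]
Here $\beta_2=\Phi_2(X)$ and $\beta_1=\Phi_1(X)+\Phi_3(X)(\cdot,\nabla X)+\Phi_3(X)(\nabla\tX,\cdot)$. Each term of $\beta_0$ is a smooth function of $(X,\tX)$ times $\nabla\tX$, $\nabla\tX\otimes\nabla\tX$ or $\nabla^2\tX$.

By \eqref{eq:comp}, the coefficients $\beta_1,\beta_2,\nabla\tX$ are $O(\eta)$ in $\cM^2$, and $\beta_0$ is $O(\eta)$ in $\cM^1$. If $\tU=\bar U$, Lemma~\ref{lem:profile} improves this: $\nabla\tX$ is $O(\eta)$ in $\cM^3$, and $\beta_0$ is $O(\eta)$ in $\cM^2$. In both cases \eqref{eq:product} gives
\[
[G]_m\le C\eta D_m(V)^{1/2}.
\]
For $|\alpha|\le2$, the same rule with $l=1$ and $(n_1,n_2)=(2,1)$ or $(1,2)$ gives
\[
\norm{\partial^\alpha(u\cdot\nabla V)-u\cdot\nabla\partial^\alpha V}_{H^1}\le C\eta\norm V_{H^3}.
\]
This commutator does not occur when $m=1$. Since $\norm u_{W^{1,\infty}}\le C\eta$, we may apply \eqref{eq:P} with $b=u$ to $\partial^\alpha V$ for $|\alpha|\le m-1$. Summing, we get
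\[
\frac d{dt}P_m(V)+cD_m(V)\le C\norm V_{H^{m-1}}^2+C\eta^2D_m(V).
\]
We absorb the last term and interpolate $H^{m-1}$ between $L^2$ and $H^m$ to obtain \eqref{eq:damping}.
\end{proof}

\section{Global existence and time decay}\label{sec:global}

The two propositions of Section~\ref{sec:energy} combine into a closed estimate.

\begin{proposition}\label{prop:closed}
Assume \eqref{eq:eta} and $v(0)\in\Hm$. Let $m=1$, or let $m=3$ and $\tU=\bar U$. Then, with $C$ independent of $T$ and $\delta$,
\begin{equation}\label{eq:closed}
\sup_{0\le t\le T}\bigl\{\norm v_{\Hm}^2+\norm V_{H^m}^2\bigr\}+\int_0^TD_m(V)\,dt
\le C\bigl\{\norm{v(0)}_{\Hm}^2+\norm{V(0)}_{H^m}^2\bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Integrate \eqref{eq:damping}, and use Proposition~\ref{prop:negative} and \eqref{eq:equiv}. This bounds the left side of \eqref{eq:closed} by its right side plus $C\eta^2\int_0^T\norm V_{H^1}^2\,dt$. The extra term is absorbed when $\eta_0$ is small.
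\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1. Global existence.}
Take $\sqrt{\delta_0}\le\eta_0/2$. For small $\varepsilon_0$, the composition estimate gives $\norm{Z(0)}_{H^3}\le C\varepsilon$, and a local solution exists. As long as $\norm Z_{H^3}\le\eta_0/2$, estimate \eqref{eq:closed} applies with $m=3$ and $\tU=\bar U$. It gives $\norm Z_{H^3}\le C\varepsilon\le\eta_0/4$ if $\varepsilon_0$ is small. Also $|X|\le C\eta_0\le\frac12$, which bounds $\rho$ and $\theta$ from above and below. By continuity the solution is global, and \eqref{eq:closed} becomes \eqref{eq:global}. Uniqueness is part of the local theory.

With $\tU=\bar U$, equations \eqref{eq:v} and \eqref{eq:V} read $f_t=\sum_j\partial_j(R_j-L_jf)$ and $Z_t=G-u\cdot\nabla Z-L_*Z$. By \eqref{eq:R} and \eqref{eq:product}, they show that $f\in C^1([0,\infty);\Hm)$, $Z\in C^1([0,\infty);H^1)$, and
\[
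e(t):=\norm{f_t(t)}_{\Hm}^2+\norm{Z_t(t)}_{H^1}^2\le C\norm{Z(t)}_{H^3}^2 .
\]
Hence \eqref{eq:global} implies
\begin{equation}\label{eq:eint}
e(0)+\int_0^\infty e(t)\,dt\le C\varepsilon^2 .
\end{equation}

\medskip\noindent\textbf{Step 2. Decay of the time derivative.}
For $\tau>0$, the solutions $U(\cdot+\tau)$ and $U$ satisfy \eqref{eq:eta}. Apply \eqref{eq:closed} to this pair with $m=1$ on an interval $[t_0,T]$. Divide by $\tau^2$, let $\tau\to0$, and then let $T\to\infty$. The result is
\begin{equation}\label{eq:mono}
e(t)+\int_t^\infty\norm{Z_t}^2\le Ce(t_0)\qquad\text{for }0\le t_0\le t .
\end{equation}
Integrate over $t_0\in[0,t]$ and add the case $t_0=0$. By \eqref{eq:eint},
\begin{equation}\label{eq:tail}
e(t)+\int_t^\infty\norm{Z_t}^2\le C\varepsilon^2(1+t)^{-1}.
\end{equation}
This proves \eqref{eq:trate}.

\medskip\noindent\textbf{Step 3. Decay of the perturbation.}
By \eqref{eq:global}, $\norm Z$ tends to zero along a sequence of times going to infinity. Therefore \eqref{eq:global} and \eqref{eq:tail} give
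\[
\norm{Z(t)}^2\le2\Bigl(\int_t^\infty\norm Z^2\Bigr)^{1/2}\Bigl(\int_t^\infty\norm{Z_t}^2\Bigr)^{1/2}\le C\varepsilon^2(1+t)^{-1/2}.
\]
Now \eqref{eq:damping} yields $\frac d{dt}P_3(Z)+cP_3(Z)\le C\varepsilon^2(1+t)^{-1/2}$. By Gronwall's inequality, $P_3(Z(t))\le C\varepsilon^2(1+t)^{-1/2}$. Together with \eqref{eq:equiv}, this proves \eqref{eq:rate}.
\end{proof}

The supplementary decay statements of~\cite{hx} follow in the same way.

\begin{corollary}
The solution in Theorem~\ref{thm:main} satisfies
\[
\norm{\partial_jf(t)}_{\Hm}+\norm{\partial_jZ(t)}_{H^1}\le C\varepsilon(1+t)^{-1/2},\qquad j=2,3.
\]
As $t\to\infty$, the left sides of \eqref{eq:rate} and \eqref{eq:trate} are $o(t^{-1/4})$ and $o(t^{-1/2})$, respectively.
\end{corollary}

\begin{proof}
The profile is invariant under transverse translations, and $\norm{\partial_jf}_{\Hm}+\norm{\partial_jZ}_{H^1}\le C\norm Z_{H^2}$. So Step 2 applies with $U(t,x+\tau e_j)$ in place of $U(t+\tau,x)$, which proves the first claim. For the second, integrate \eqref{eq:mono} over $t_0\in[t/2,t]$. Since $e$ is integrable, the left side of \eqref{eq:tail} is $o(t^{-1})$. Step 3 then gives $P_3(Z(t))=o(t^{-1/2})$.
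\end{proof}

\section*{Declaration of AI Assistance}
The argument and the text of this paper were produced by an AI system. Theorem~\ref{thm:main} is due to Huang and Xu, and the ideas taken from earlier work are identified in Section~\ref{sec:intro}.

\end{document}
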